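# Path regularity for quadratic BSDEs from one energy estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the path regularity theorem of Imkeller and dos Reis for Markovian BSDEs with quadratic drivers, and of their convergence rate for truncated drivers. The gradient of the value function is bounded, so Itô's formula for its square controls its quadratic variation along the diffusion. Path regularity follows. The proof uses no Malliavin calculus, no differentiability theorem for BSDEs, and neither the derivative of the flow nor its inverse. It also needs fewer hypotheses than the original.

## 1. Results and background

Let $W$ be a $d$-dimensional Brownian motion with its augmented filtration. Consider

$$
X_t=x_0+\int_0^t b(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s,
$$

$$
Y_t=g(X_T)+\int_t^T f(s,X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s. \tag{1}
$$

Here $X$ takes values in $\mathbb R^m$, $Y$ is real, and $Z$ and all gradients are row vectors. The coefficients are deterministic and measurable. Fix $K\ge1$. We always assume:

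**(H)** The functions $b(t,\cdot)$, $\sigma(t,\cdot)$, $g$ are $K$-Lipschitz, the functions $b(\cdot,0)$, $\sigma(\cdot,0)$, $g$ are bounded by $K$, and

$$
\begin{aligned}
|f(t,x,y,z)|&\le K(1+|y|+|z|^2),\\
|f(t,x,y,z)-f(t,x,y',z')|&\le K|y-y'|+K(1+|z|+|z'|)|z-z'|,\\
|f(t,x,y,z)-f(t,x',y,z)|&\le K(1+|y|+|z|^2)|x-x'|.
\end{aligned}
$$

Two more conditions are used where stated.

**(T)** $|\sigma(t,x)-\sigma(s,x)|\le K(1+|x|)|t-s|^{1/2}$.

**(E)** $\sigma\sigma^\top\ge K^{-1}I$, and $g$ has a $K$-Lipschitz gradient.

Under (H), equation (1) has a solution with $Y$ bounded and $\mathbb E\int_0^T|Z|^2dt<\infty$ (Kobylanski [10]). Uniqueness and all moments of $\int_0^T|Z|^2dt$ follow from Section 2.

Write $\mathbb E_t=\mathbb E[\,\cdot\mid\mathcal F_t]$, $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, and $U^*=\operatorname{ess\,sup}_t|U_t|$. Constants $c,C>0$ depend only on $K,T,m,d,|x_0|$, and $C_p$ also depends on $p$.

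**Theorem 1 (path regularity).** *Assume* (H) *and let $p\ge1$.*

**(i)** *We have $|Z_t|\le C(1+|X_t|)$ for $dt\otimes d\mathbb P$-almost every $(t,\omega)$, and for $s\le t$,*
$$\mathbb E\sup_{s\le r\le t}|Y_r-Y_s|^{2p}\le C_p(t-s)^p.$$

**(ii)** *Assume also* (T). *Then $Z$ has a version that is right-continuous in $L^2$ on $[0,T)$, and*
$$\sum_j\mathbb E|Z_{s_{j+1}}-Z_{s_j}|^{2p}\le C_p\qquad\text{for all }0\le s_0\le\dots\le s_k<T. \tag{2}$$
*For every partition $\pi=\{0=t_0<\dots<t_N=T\}$ of mesh $|\pi|$,*
$$\sum_i\mathbb E\Big(\int_{t_i}^{t_{i+1}}|Z_t-Z_{t_i}|^2dt\Big)^p\le C_p|\pi|^p. \tag{3}$$
*In particular, with $\bar Z_i=(t_{i+1}-t_i)^{-1}\mathbb E_{t_i}\int_{t_i}^{t_{i+1}}Z_t\,dt$,*
$$\max_i\sup_{t_i\le t<t_{i+1}}\mathbb E|Y_t-Y_{t_i}|^2+\sum_i\mathbb E\int_{t_i}^{t_{i+1}}|Z_t-\bar Z_i|^2dt\le C|\pi|. \tag{4}$$

**(iii)** *Assume also* (T) *and* (E). *Then $Z$ has a continuous version, and for $s\le t$,*
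$$\mathbb E\sup_{s\le r\le t}|Z_r-Z_s|^{2p}\le C_p(t-s)^p.$$

Any continuous version of $Z$ agrees almost surely, at each $t<T$, with the version in (ii). Indeed, both are right-continuous in probability and they agree for almost every $t$.

Now let $h_n:\mathbb R^d\to\mathbb R^d$ be $1$-Lipschitz, with $h_n(z)=z$ for $|z|\le n$. Let $(Y^{(n)},Z^{(n)})$ solve (1) with driver $f(t,x,y,h_n(z))$, and put
$$e_{n,p}=\mathbb E\sup_t|Y^{(n)}_t-Y_t|^{2p}+\mathbb E\Big(\int_0^T|Z_t^{(n)}-Z_t|^2dt\Big)^p.$$

**Theorem 2 (truncation).** *Assume* (H). *Let $q$ be the conjugate of the reverse Hölder exponent in Lemma 3 below. For all $n,p,\beta\ge1$,*
$$e_{n,p}\le C_pD_\beta\,n^{-\beta/(2q)},\qquad D_\beta=\Big(\sup_n\|Z^{(n)*}\|_{2\beta q}\Big)^{\beta/(2q)}<\infty.$$
*Moreover, $e_{n,p}\le C_p\exp(-c\log^2n)$.*

### Relation to the original statements

Theorem 1 contains Theorem 5.5 (all three parts) and Theorem 5.6 of Imkeller and dos Reis [7]. Theorem 2 contains their Theorem 6.2, with $q$ in the role of their $\bar q$.

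Their hypotheses HX0 and HY0, with $g$ Lipschitz, give (H). Their HX2 and HY2 give (E). Their HX0 asks that $\sigma$ be uniformly Lipschitz on $[0,T]\times\mathbb R^m$, which gives (T). If HX0 were read as a condition in $x$ alone, (4) would be false; see Appendix B.

### Previous proofs

Zhang [13] proved (4) for Lipschitz drivers. The quadratic case in [7] starts from the formula $Z=\nabla Y(\nabla X)^{-1}\sigma$. It requires:

- classical and Malliavin differentiability of quadratic BSDEs, building on [1, 2];
- estimates for the inverse of the derivative of the flow;
- $L^p$ estimates for linear BSDEs with BMO coefficients;
- for part (iii), second-order Malliavin differentiability.

Richou [11, 12] proved bounds of the form $|Z|\le C(1+|X|)$, and boundedness of $Z$ when $\sigma$ is bounded. For bounded $\sigma$, this reduces (4) to Zhang's theorem. That reduction is the shortest earlier argument I know, but it relies on Zhang's theorem and does not cover unbounded $\sigma$.

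Chassagneux and Richou [3] treat time-homogeneous Lipschitz coefficients without ellipticity, with $f$ globally Lipschitz in $x$. Rough drifts are treated in [8]. To my knowledge, all these proofs of path regularity pass through the representation above.

### What is new

The contribution is the proof. The four ingredients listed above are replaced by an energy estimate (Section 3) and, for (iii), a short Hessian bound (Section 5). Second-order Malliavin differentiability is bypassed, not reproved.

Compared with [7], no differentiability of $b,\sigma,f$ is assumed, even in (iii), and ellipticity is needed only in (iii).

The individual devices are classical. Computing the evolution of $|\nabla u|^2$ is Bernstein's method, and the final summation over the partition is Zhang's. I have not found the theorem proved by combining them.

Besides Kobylanski's existence theorem and textbook stochastic calculus, we use one outside result: solvability of linear parabolic equations with smooth bounded coefficients. It serves only to justify differentiation and contributes no constant. We use the Burkholder–Davis–Gundy (BDG) inequality and the usual SDE estimates

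$$\|(X^{t,x})^*\|_p\le C_p(1+|x|),\qquad \|(X^{t,x}-X^{t,x'})^*\|_p\le C_p|x-x'|,$$
$$\Big\|\sup_{s\le r\le t}|X_r-X_s|\Big\|_p\le C_p(t-s)^{1/2},$$

where $X^{t,x}$ starts from $x$ at time $t$. Put $M=1+X^*$.

## 2. Stability

The two lemmas of this section are standard in substance. The first is a form of the reverse Hölder inequality for BMO martingales [9]; see [4] for a related approach by BSDEs. The second is the usual linearisation [1, 2]. We prove both, so no BMO theory is needed.

Fix $A\ge K$. Consider two real Itô processes
$$dY=-F\,dt+Z\,dW,\qquad dY'=-F'\,dt+Z'\,dW,$$
such that $|Y|\le A$ and $|F|\le A(1+|Z|^2)$, and likewise for the primed process. Set
$$\rho=1+|Z|+|Z'|,\qquad S=1+\int_0^T\rho^2dt.$$
In the two lemmas, constants may depend on $A$. The lemmas apply equally on any interval $[t_0,T]$.

**Lemma 3.** *There is $\varepsilon=\varepsilon(A,T)\in(0,1)$ with the following property. Let $\gamma$ be progressively measurable with $|\gamma|\le A\rho$, and put*
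$$\Gamma_s=\exp\Big(\int_t^s\gamma\,dW-\tfrac12\int_t^s|\gamma|^2dr\Big).$$
*Then $\Gamma$ is a martingale and $\mathbb E_t\Gamma_T^{1+\varepsilon}\le C$. Also, $\|S\|_p\le C_p$ for every $p$.*

*Proof.* Let $\lambda=2A+2$. The drift of $e^{\lambda(Y+A)}$ is
$$\lambda e^{\lambda(Y+A)}\big(\tfrac\lambda2|Z|^2-F\big)\ge\lambda e^{\lambda(Y+A)}(|Z|^2-A)\ge|Z|^2-C.$$
Hence a positive linear combination of $e^{\lambda Y_s}$, $e^{\lambda Y'_s}$ and $s$ gives a process $B$ with
$$0\le B\le C,\qquad dB=\mu\,ds+\zeta\,dW,\qquad \mu\ge A^2\rho^2.$$
Choose a constant $\Lambda\ge1+e^{4B}$. Put $\varepsilon=1/\Lambda$ and
$$w=\Lambda-e^{4B}\in[1,\Lambda],\qquad U_s=\Gamma_s^{1+\varepsilon}\exp\Big(\varepsilon\int_t^s\rho^2dr\Big).$$
By Itô's formula, the drift of $Uw$ is $U$ times
$$\varepsilon w\Big(\tfrac{1+\varepsilon}2|\gamma|^2+\rho^2\Big)-4e^{4B}\Big(\mu+2|\zeta|^2+(1+\varepsilon)\gamma\cdot\zeta\Big).$$
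The first term is at most $2\mu$. The last bracket is at least $\mu-|\gamma|^2/2\ge\mu/2$. So the drift is nonpositive, and the positive process $Uw$ is a supermartingale.

Thus $\mathbb E_tU_\tau\le\Lambda$ for every stopping time $\tau\in[t,T]$. This gives the bound on $\Gamma_T$ and the uniform integrability that makes $\Gamma$ a martingale. Taking $\gamma=0$ gives an exponential moment for $S$. ∎

Let $q=1+1/\varepsilon$. Write $\delta Y=Y-Y'$, and similarly $\delta Z$ and $\delta F$.

**Lemma 4.** *Suppose that $|\delta F|\le K|\delta Y|+K\rho|\delta Z|+\alpha$ for a progressively measurable $\alpha\ge0$. Put $\xi=|\delta Y_T|+\int_0^T\alpha\,dt$. Then*
$$|\delta Y_t|\le e^{KT}\|\xi\|_\infty,\qquad |\delta Y_t|\le C(\mathbb E_t\xi^q)^{1/q}, \tag{5}$$
*and for every $p\ge1$,*
$$\mathbb E(\delta Y^*)^{2p}+\mathbb E\Big(\int_0^T|\delta Z|^2dt\Big)^p\le C_p\|\xi\|_{2q}. \tag{6}$$

*Proof.* Write $\delta F=\theta(K|\delta Y|+K\rho|\delta Z|+\alpha)$ with $|\theta|\le1$. This has the form
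$$\delta F=a\,\delta Y+\gamma\cdot\delta Z+\theta\alpha,\qquad |a|\le K,\quad|\gamma|\le K\rho.$$
Fix $t$ and put $e_s=\exp\int_t^sa\,dr$. By Girsanov's theorem, $e_s\delta Y_s+\int_t^se\,\theta\alpha\,dr$ is a local martingale under $\Gamma_T\,d\mathbb P$. Since $\delta Y$ is bounded, localisation gives
$$|\delta Y_t|\le e^{KT}\,\mathbb E_t[\Gamma_T\xi].$$
Lemma 3 and Hölder's inequality give (5). Doob's inequality then gives $\|\delta Y^*\|_{2q}\le C\|\xi\|_{2q}$.

Next, by Itô's formula,
$$\int_0^T|\delta Z|^2dt\le|\delta Y_T|^2+2\int_0^T\delta Y\,\delta F\,dt-2\int_0^T\delta Y\,\delta Z\,dW.$$
We have $\delta Y^*\le2A$ and $\int_0^T(|\delta F|+|\delta Z|^2)\,dt\le CS$. By BDG, the left side of (6) is therefore at most $C_p\mathbb E[\delta Y^*S^p]\le C_p\|\delta Y^*\|_2$. ∎

The first bound in (5) does not involve $A$. It gives uniqueness of bounded solutions of (1). Applied with $Y'=0$ and $\alpha=K$, it gives $|Y|\le K(1+T)e^{KT}$. So for solutions of (1), we may take $A$, and hence $q$, to depend only on $K$ and $T$.

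## 3. The energy estimate

Call the data *smooth* if $b,\sigma,f,g$ are $C^\infty$ and bounded together with all their derivatives, and $\sigma\sigma^\top\ge\kappa I$ for some $\kappa>0$. In this section the data are smooth and satisfy (H). **No constant will depend on $\kappa$ or on these additional bounds.**

Let $Lv=\nabla v\,b+\frac12\operatorname{tr}(\sigma\sigma^\top\nabla^2v)$. It is classical that
$$\partial_tu+Lu+f(t,x,u,\nabla u\,\sigma)=0,\qquad u(T,\cdot)=g, \tag{7}$$
has a solution $u\in C_b^\infty([0,T]\times\mathbb R^m)$. Appendix A derives this from the linear theory. Put
$$\sigma_t=\sigma(t,X_t),\qquad P_t=\nabla u(t,X_t),\qquad Q_t=\nabla^2u(t,X_t)\,\sigma_t.$$
By Itô's formula, the solution of (1) is $Y_t=u(t,X_t)$, $Z_t=P_t\sigma_t$.

**Step 1: $P$ is bounded.** Apply Lemma 4 on $[t,T]$ to $u(s,X_s^{t,x})$ and $u(s,X_s^{t,x'})$. By (H), we may take $\alpha=C\rho^2|X^{t,x}-X^{t,x'}|$, so $\xi\le CS\,(X^{t,x}-X^{t,x'})^*$. By (5) and the Cauchy–Schwarz inequality,
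$$|u(t,x)-u(t,x')|\le C\|\xi\|_q\le C|x-x'|.$$
Therefore
$$|\nabla u|\le C,\qquad |Z_t|\le C(1+|X_t|). \tag{8}$$

**Step 2: the energy of $P$.** Differentiate (7) in $x_k$ and apply Itô's formula. With $Q^k$ the $k$th row of $Q$, we get $dP^k=-G^kdt+Q^kdW$, where
$$G^k=P\,\partial_kb+\operatorname{tr}(Q^\top\partial_k\sigma)+f_{x_k}+f_yP^k+f_z\cdot(Q^k+P\,\partial_k\sigma). \tag{9}$$
The Hessian enters only through $Q$, and it enters linearly. By (H) and (8),
$$|G|\le C(1+|Z|^2)+C(1+|Z|)|Q|. \tag{10}$$
Itô's formula for $|P|^2$ reads
$$\int_0^T|Q|^2dt=|P_T|^2-|P_0|^2+2\int_0^TP\cdot G\,dt-2\int_0^TPQ\,dW.$$
Because $P$ is bounded, (10) gives $2P\cdot G\le\frac12|Q|^2+C(1+|Z|^2)$. Set
$$R=1+|Z|^2+|Q|^2,\qquad V=1+\int_0^TR\,dt.$$
Absorbing $\frac12|Q|^2$, we obtain $V\le CS+4\big|\int_0^TPQ\,dW\big|$, with $S$ as in Lemma 3 for $Y'=0$. By BDG, $\|V\|_p\le C_p+C_p\|V\|_p^{1/2}$. Since $V$ is bounded for smooth data, it follows that
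$$\|V\|_p\le C_p\qquad(p\ge1). \tag{11}$$

**Step 3: increments of $Z$.** Assume (T). For $s\le r\le t$,
$$Z_r-Z_s=(P_r-P_s)\sigma_s+P_r(\sigma_r-\sigma_s).$$
By (8) and (T), the supremum over $r$ of the second term has $2p$th moment at most $C_p(t-s)^p$.

In the first term, $\sigma_s$ is $\mathcal F_s$-measurable, so it can be moved inside the integrals that make up $P_r-P_s$. Since $|\sigma_s|\le KM$ and $|G|+|Q|^2\le CR$, BDG bounds the corresponding moment by
$$C_p\,\mathbb E\Big[M^{2p}\Big\{\Big(\int_s^tR\,dr\Big)^{2p}+\Big(\int_s^tR\,dr\Big)^p\Big\}\Big].$$
As $t-s\le\int_s^tR\,dr\le V$ and $V\ge1$, we conclude that
$$\mathbb E\sup_{s\le r\le t}|Z_r-Z_s|^{2p}\le C_p\,\mathbb E\Big[M^{2p}V^p\Big(\int_s^tR\,dr\Big)^p\Big]. \tag{12}$$
Over disjoint intervals, the quantities $(\int R\,dr)^p$ sum to at most $V^p$. So the sum in (2) is at most $C_p\mathbb E[M^{2p}V^{2p}]$, which is at most $C_p$ by (11). This proves (2) for smooth data.

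## 4. Proof of Theorem 1(i) and (ii)

**Mollification.** Append $m$ independent Brownian coordinates to $W$. Pad $\sigma$ and $Z$ with $m$ zero columns, and let $f$ ignore the new coordinates of $z$. Equation (1) and the hypotheses still hold.

Extend the coefficients constantly in time outside $[0,T]$, and let $\Pi_n$ denote projection onto the closed ball of radius $n$ about $0$. Mollify the bounded functions
$$b(t,\Pi_nx),\qquad\sigma(t,\Pi_nx),\qquad f(t,x,\Pi_ny,\Pi_nz),\qquad g(x)$$
in all variables, using a smooth probability kernel supported in the ball of radius $n^{-4}$. Then replace the $m$ zero columns of the diffusion matrix by $n^{-1}I$.

The resulting data $b_n,\sigma_n,f_n,g_n$ are smooth. They satisfy (H), and (T) if it is assumed, with a constant independent of $n$. For almost every $t$, they converge to the original data locally uniformly in the other variables. To see this, apply Lebesgue's differentiation theorem in $t$ at a countable dense set of points, and use the uniform local Lipschitz bounds.

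**Convergence.** Let $(X^n,Y^n,Z^n)$ be the corresponding solutions. By Gronwall's lemma and dominated convergence,
$$\mathbb E\sup_t|X^n_t-X_t|^2\le C\,\mathbb E\int_0^T\big(|b_n-b|^2+|\sigma_n-\sigma|^2\big)(t,X_t)\,dt\to0.$$
Pass to a subsequence along which $(X^n-X)^*\to0$ almost surely. Apply Lemma 4 to $Y$ and $Y^n$ with
$$\alpha_t=|f(t,X_t,Y_t,Z_t)-f_n(t,X^n_t,Y_t,Z_t)|\le C(1+|Z_t|^2).$$
By dominated convergence and Lemma 3, $\|\xi\|_{2q}\to0$. Hence $\mathbb E\int_0^T|Z^n-Z|^2dt\to0$ by (6). Along a further subsequence, $Z^n_t\to Z_t$ almost surely for every $t$ in a set $D\subset[0,T)$ of full measure.

**Part (i).** The bound on $Z$ in (8) passes to the limit. Thus $|Z|\le CM$ and $|f(t,X,Y,Z)|\le CM^2$ almost everywhere. Equation (1) and BDG give the estimate for $Y$.

**Part (ii).** By Fatou's lemma, (2) holds for points of $D$. In particular, $t\mapsto Z_t\in L^2$ has finite $2$-variation on $D$. It therefore has a right limit $Z_{t+}$ along $D$ at every $t<T$, and $Z_{t+}=Z_t$ for all but countably many $t\in D$.

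Take $Z_{t+}$ as the version. It is adapted and right-continuous in $L^2$, and Fatou's lemma gives (2) for all points.

By Jensen's inequality, the left side of (3) is at most
$$|\pi|^p\sum_i\ \sup_{t_i\le r_i<t_{i+1}}\mathbb E|Z_{r_i}-Z_{t_i}|^{2p}.$$
Applying (2) to $t_0\le r_0<t_1\le r_1<\cdots$ proves (3).

Finally, $\bar Z_i$ is the best $\mathcal F_{t_i}$-measurable approximation of $Z$ in $L^2([t_i,t_{i+1}]\times\Omega)$. So (4) follows from (i) and (3) with $p=1$. ∎

## 5. Proof of Theorem 1(iii)

By (12), it suffices to bound $\nabla^2u$ by a polynomial in $x$. We use a classical gradient estimate. Its proof is the submartingale argument found, for example, in [5, 11]. For Lipschitz drivers, elliptic smoothing was used to study the time regularity of $Z$ in [6].

**Lemma 5.** *Let $b,\sigma$ be smooth and satisfy* (H), *with $\sigma\sigma^\top\ge K^{-1}I$. For $\varphi\in C_b^\infty$ and $t<r$, put $\mathcal T_{t,r}\varphi(x)=\mathbb E\varphi(X_r^{t,x})$. Then*
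$$|\nabla\mathcal T_{t,r}\varphi(x)|\le C\min\Big\{\sup|\nabla\varphi|,\ (r-t)^{-1/2}\|\varphi(X^{t,x}_r)\|_2\Big\}.$$

*Proof.* The function $v(s,\cdot)=\mathcal T_{s,r}\varphi$ solves (7) on $[0,r]$ with $f=0$ and terminal value $\varphi$. Define $P,Q,G$ from $v$ along $X^{t,x}$. By (9), $|G|\le C(|P|+|Q|)$. So the drift of $|P|^2$ satisfies $|Q|^2-2P\cdot G\ge-C|P|^2$. Hence
$$|\nabla v(t,x)|^2\le C\,\mathbb E|P_s|^2\qquad(t\le s\le r).$$
Taking $s=r$ gives the first bound. For the second, integrate in $s$ and use ellipticity and the Itô isometry:
$$(r-t)|\nabla v(t,x)|^2\le C\,\mathbb E\int_t^r|P_s\sigma_s|^2ds=C\operatorname{Var}\varphi(X_r^{t,x}).\qquad∎$$

**Smooth data.** Suppose the data are smooth and satisfy (H), (T) and (E). Write $\langle x\rangle=1+|x|$ and
$$J=\sup_{t,x}\ \langle x\rangle^{-2}|\nabla^2u(t,x)|<\infty.$$
Regard $G=-(\partial_t+L)\nabla u$ as a function of $(t,x)$. The bounds (8) and (10) hold pointwise, and they give $|G(t,x)|\le C(1+J)\langle x\rangle^4$. For $t<t'\le T$, Duhamel's formula reads
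$$\nabla u(t,\cdot)=\mathcal T_{t,t'}\nabla u(t',\cdot)+\int_t^{t'}\mathcal T_{t,r}G(r,\cdot)\,dr.$$

Fix $t<T$, $x$ and $\eta\in(0,1]$. Put $\ell=\eta^2\langle x\rangle^{-4}$ and $t'=\min(t+\ell,T)$. Keeping $t'$ fixed, differentiate the formula at $x$ and apply Lemma 5.

The first term contributes at most $C\ell^{-1/2}$. If $t'<T$, this is because $\nabla u$ is bounded. If $t'=T$, it is because $\nabla g$ is Lipschitz and $\ell\le1$. The integral contributes at most $C(1+J)\langle x\rangle^4\ell^{1/2}$. Dividing by $\langle x\rangle^2$ and taking the supremum gives
$$J\le C\eta^{-1}+C\eta(1+J).$$
Choosing $\eta$ small yields $J\le C$. Consequently $R\le CM^6$, and (11) and (12) prove the estimate in (iii).

**General data.** By (H) and (T), the mollification in Section 4 changes $\sigma(t,\Pi_nx)$ by at most $K(1+n)n^{-2}+Kn^{-4}$, uniformly in $(t,x)$. So for large $n$, the approximating data satisfy (E) with a constant independent of $n$.

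Fatou's lemma gives $\mathbb E|Z_t-Z_s|^{2p}\le C_p|t-s|^p$ for $s,t\in D$, and then for all $s,t<T$ by right-continuity. Kolmogorov's criterion provides a continuous version on $[0,T]$.

For this version, the supremum in (iii) can be taken over a countable dense subset of $D$. Fatou's lemma therefore gives (iii) for $s\in D$. Approximating $s$ from the right gives it for all $s$. ∎

## 6. Proof of Theorem 2

Since $h_n$ is $1$-Lipschitz and $|h_n(z)|\le|z|$, the truncated drivers satisfy (H) with the same $K$. By Theorem 1(i), $Z^{(n)*}\le CM$ uniformly in $n$. In particular, $D_\beta<\infty$.

Let $E_n=\{Z^{(n)*}>n\}$. Apply Lemma 4 to $Y$ and $Y^{(n)}$ with
$$\alpha=\big|f(t,X,Y^{(n)},Z^{(n)})-f(t,X,Y^{(n)},h_n(Z^{(n)}))\big|\le CM^2\mathbf 1_{E_n}.$$
By (6) and the Cauchy–Schwarz inequality,
$$e_{n,p}\le C_p\,\mathbb P(E_n)^{1/(4q)}\le C_p\,\mathbb P(E_n)^{1/(4q^2)}.$$
Markov's inequality with exponent $2\beta q$ gives the first claim.

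By Itô's formula and linear growth, $\log(1+|X_t|^2)$ has bounded drift and bounded diffusion coefficient. Its supremum therefore has a Gaussian tail, by the exponential martingale inequality. Thus
$$\mathbb P(E_n)\le\mathbb P(CM>n)\le C\exp(-c\log^2n),$$
which gives the second claim. ∎

## Appendix A. Solvability of (7) for smooth data

Here constants may depend on all the data. Let $|\cdot|_l$ be the parabolic Hölder norm of non-integer order $l>0$. We use the following linear theorem [14, Theorem IV.5.1].

*If $L$ is uniformly elliptic with $C_b^\infty$ coefficients and $|\psi|_l+|\varphi|_{l+2}<\infty$, then the problem $(\partial_t+L)v=-\psi$, $v(T,\cdot)=\varphi$ has a unique solution with $|v|_{l+2}<\infty$. It satisfies $|v|_{l+2}\le C(|\psi|_l+|\varphi|_{l+2})$.*

This covers the case $f=0$, which is all that the proof of Lemma 5 uses.

Set $u_0=0$. Let $u_{k+1}$ solve the linear problem with $\varphi=g$ and $\psi=f(t,x,u_k,\nabla u_k\sigma)$. Each $u_k$ lies in $C_b^\infty$, and the $u_k$ are uniformly bounded because $f$ and $g$ are. By interpolation,
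$$|u_{k+1}|_{5/2}\le C(1+|u_k|_{3/2})\le\tfrac12|u_k|_{5/2}+C,$$
so $\sup_k|u_k|_{5/2}<\infty$.

Put $\Delta_k(t)=\|u_{k+1}(t,\cdot)-u_k(t,\cdot)\|_{C_b^1}$. Since $f$ is globally Lipschitz, Duhamel's formula and Lemma 5 give
$$\Delta_k(t)\le C\int_t^T(r-t)^{-1/2}\Delta_{k-1}(r)\,dr.$$
For large $\lambda$, $\sup_te^{\lambda t}\Delta_k(t)$ therefore decays geometrically. The limit $u$ of the $u_k$ has $|u|_{5/2}<\infty$. By interpolation $|u_k-u|_{9/4}\to0$, so $u$ solves (7).

Finally, $|u|_{l+1}<\infty$ implies $|f(t,x,u,\nabla u\,\sigma)|_l<\infty$, and hence $|u|_{l+2}<\infty$. So $u\in C_b^\infty$. ∎

## Appendix B. Some time regularity of $\sigma$ is necessary

Take $m=d=T=1$, $x_0=0$, $b=f=0$ and $g=\sin$. Let $\sigma(t)=3+\sum_{k\ge1}k^{-2}r_k(t)$, where the $r_k$ are the Rademacher functions. Then (H) and (E) hold, and
$$Z_t=\sigma(t)\,e^{-\frac12\int_t^1\sigma^2ds}\cos X_t,\qquad\mathbb EZ_t=a\,\sigma(t),\qquad a=e^{-\frac12\int_0^1\sigma^2ds}.$$
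For the dyadic partition of mesh $2^{-n}$, Jensen's inequality bounds the sum in (4) below by $a^2\sum_{k>n}k^{-4}$. This is not $O(2^{-n})$.
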